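\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\va}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\CE}{\mathbb{CE}_2}
\newcommand{\CEh}{\mathbb{CE}_2^{\mathrm{HS}}}
\newcommand{\Disk}{\mathrm{Disk}_2^{\mathrm{CO}}}
\newcommand{\Diskh}{\mathrm{Disk}_2^{\mathrm{HS}}}
\newcommand{\Mfld}{\mathrm{Mfld}_2^{\mathrm{CO}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
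\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf Coherent states, Grunsky kernels and the conformally flat 2-disk algebra of the free boson}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
\textbf{\large Abstract}
\end{center}
Moriwaki proved that the symmetric algebra $\Sym A^2(\bD)$ of the Bergman space is an algebra over an operad $\CEh$ of holomorphic disk embeddings, that its left Kan extension to surfaces is symmetric monoidal, and that it has no nontrivial closed ideal. We give a short self-contained proof of this theorem. All operations are defined by one formula on coherent states, and the operad axioms reduce to the chain rule. Simplicity is read off from one pair of disks whose two-point function is diagonal. No vertex algebra theory is used.

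\tableofcontents

\begin{center}
\textbf{\large Introduction}
\end{center}

A two-dimensional conformal field theory attaches a space of states to the unit disk $\bD$, and a multilinear operation to each family of disjoint disks holomorphically embedded in $\bD$ \cite{Segal,CG}. Moriwaki's \emph{conformally flat factorization homology} \cite{MLeft} takes such operations, with values in ind-Hilbert spaces, and extends them to surfaces by a left Kan extension, after the topological model of \cite{Lurie,AF}. The basic example is the chiral free boson, which he constructed on the symmetric algebra of the Bergman space in \cite{MBergman}. Our aim is to give a simpler proof of the main theorem of that paper.

\vspace{3mm}
\begin{center}
{\bf 0.1. Bergman space and Hilbert--Schmidt embeddings}
\end{center}

Let $\phi_1,\dots,\phi_n:\bD\to\bD$ be injective holomorphic maps with disjoint images. By definition, $(\phi_1,\dots,\phi_n)$ belongs to $\CEh(n)$ when all the functions
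\[
F_{\phi_i}(z,w)=\frac{\phi_i'(z)\phi_i'(w)}{(\phi_i(z)-\phi_i(w))^2}-\frac{1}{(z-w)^2},
\qquad
G_{\phi_i,\phi_j}(z,w)=\frac{\phi_i'(z)\phi_j'(w)}{(\phi_i(z)-\phi_j(w))^2}
\]
($i\neq j$) are square-integrable on $\bD\times\bD$. The suboperad $\CE$ consists of the embeddings that extend injectively and holomorphically to a neighborhood of the closed disks. The remaining terms of the following statement are recalled in Section~\ref{sec_disk}.

\begin{mainthm}[{\cite[Theorem 1]{MBergman}}]\label{thm_main}
Let $\cA=\Sym A^2(\bD)$.
\begin{enumerate}
\item $\cA$ is a $\CEh$-algebra in $\Ind\Hilb$, with Hilbert space filtration $\Hf^k=\bigoplus_{p\leq k}\Sym^pA^2(\bD)$.
\item Its restriction to $\CE$ is a symmetric monoidal functor $\Disk\to\Ind\Hilb$ satisfying conditions {\rm (U)} and {\rm (D)}.
\item The left Kan extension $\Lan_\cA:\Mfld\to\Ind\Hilb$ is symmetric monoidal.
\item The only closed ideals of the $\CE$-algebra $\cA$ are $0$ and $\cA$.
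\end{enumerate}
\end{mainthm}

The four assertions are proved in Theorem~\ref{thm_functor}, Proposition~\ref{prop_UD}, Theorem~\ref{thm_Kan} and Theorem~\ref{thm_simple}.

\vspace{3mm}
\begin{center}
{\bf 0.2. Coherent states and a diagonal two-point function}
\end{center}

The construction in \cite{MBergman} has several stages. The unary operations are built from the $F$'s and the Wick contractions from the $G$'s. Three covariance identities are established for them, and the operad axioms are then checked by moving exponentials of contractions past pushforwards and symmetrizers. Simplicity is imported from the affine Heisenberg vertex algebra. That step uses its unitary structure, a convergence theorem for its vertex operators, a comparison of the two products, and a criterion from \cite{MLeft}.

We instead treat a disjoint union of disks as one space $X$. The $F$'s and $G$'s become the blocks of one kernel $K_\phi$ on $X\times X$. On the coherent states $\ep(v)=\sum_p t^pv^{\otimes p}/\sqrt{p!}$, with $v\in A^2(X)$ and $t$ a formal variable, we prescribe
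\[
\cA(\phi)\,\ep(v)=\exp\Bigl(\tfrac{t^2}{2}\langle K_\phi,v\otimes v\rangle\Bigr)\,\ep(\phi_*v).
\]
Every contraction is now a scalar, so composing operations amounts to adding exponents. The exponents add correctly because of the chain rule $K_{\phi\psi}=K_\psi+\psi^*K_\phi$. The resulting operations are those of \cite{MBergman} (Remark~\ref{rem_compare}).

For simplicity we use the two disks $g_\pm(z)=\pm\frac{2+z}{4(2-z)}$. Their kernel $G_{g_+,g_-}$ is diagonal in the monomial basis, with nonzero entries. By the formula above, the whole two-point function is then nondegenerate, and assertion (4) follows in a few lines. The comparison with the vertex algebra is a separate result of \cite{MBergman}, which we neither need nor reprove.

\vspace{3mm}
\begin{center}
{\bf 0.3. Gaussian operators and related work}
\end{center}

Theorem~\ref{thm_main} and the operad $\CEh$ are due to Moriwaki, and the tools we use are classical. Coherent states and the exponential law for Fock spaces are treated in \cite{Gu}. The maps of Lemma~\ref{lem_Gauss} are a triangular case of Gaussian operators, which Neretin used to represent the semigroup of annuli \cite{Ne}; see also \cite{Segal}. They express a change of Wick ordering, as in \cite{CG,Mfactorization}. The kernel $F_\phi$ goes back to Bergman and Schiffer \cite{BS}, and its Hilbert--Schmidt property is studied in \cite{TT}. For several disks, $K_\phi$ is the kernel of a generalized Grunsky operator, as in \cite{RSS}.

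The idea of detecting simplicity by two-point functions comes from \cite{MLeft}. That paper also proves assertion (3) for every disk algebra. We include the standard categorical argument for completeness and claim no novelty for it.

Henriques and Tener \cite{HT} recently constructed, from any conformal net, an algebra over an operad of conformal disks with bounded operations on the complete vacuum Hilbert space. Their embeddings are smooth up to the boundary, which is not required in $\CEh$. Their result is not used here.

Section~\ref{sec_pre} collects the definitions and three elementary lemmas. Section~\ref{sec_algebra} proves assertions (1)--(3), and Section~\ref{sec_simple} proves assertion (4).

\vspace{3mm}
\begin{center}
\textbf{\large Notations}
\end{center}

\begin{itemize}
\item[$\bD$:] the open unit disk, with measure $d\mu=\pi^{-1}dx\,dy$.
\item[$\Hilb$:] separable complex Hilbert spaces and bounded linear maps.
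\item[$\hotimes$:] the tensor product of $\Hilb$ and of its ind-category $\Ind\Hilb$.
\item[$(-,-)$:] an inner product, antilinear in the first variable.
\item[$\langle-,-\rangle$:] the bilinear form on a Bergman space, \S\ref{sec_kernel}.
\item[$\delta_r$:] the dilation $z\mapsto rz$, for $0<r\leq1$.
\end{itemize}

\section{Preliminary}\label{sec_pre}

Section~\ref{sec_disk} explains the terms in Theorem~\ref{thm_main}. Section~\ref{sec_kernel} introduces the kernel $K_\phi$, and Section~\ref{sec_coherent} contains what we need about coherent states.

\subsection{Disk categories and ind-Hilbert spaces}\label{sec_disk}

A \emph{multidisk} is a disjoint union $X=\sqcup_n\bD$ with $n\geq0$, each component carrying its standard coordinate. An \emph{embedding} $\phi:X\to Y$ of multidisks is an injective holomorphic map. We write $\phi_i:\bD\to\bD$ for its components.

The objects of the category $\Mfld$ of \cite{MLeft} are germs of oriented Riemannian surfaces along a compact core, which may have boundary. Its morphisms are germs of orientation-preserving conformal open embeddings that send core into core. Disjoint union makes it symmetric monoidal. The full subcategory on finite disjoint unions of closed unit disks is $\Disk$. Thus a morphism of $\Disk$ is an embedding of multidisks such that every $\phi_i$ extends injectively and holomorphically near $\overline{\bD}$, and components with values in the same disk have images with disjoint closures. We have $\CE(n)=\Hom_{\Disk}(\sqcup_n\bD,\bD)$.

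An algebraic direct sum $V=\bigoplus_{p\geq0}V_p$ of Hilbert spaces is viewed as the ind-object formed by its partial sums. A morphism $V\to W$ in $\Ind\Hilb$ is then a linear map sending each $V_p$ boundedly into some partial sum of $W$. By cofinality, $V\hotimes W$ is the direct sum with components $\bigoplus_{i+j=p}V_i\hotimes W_j$. Our main example is
\[
\Sym H=\bigoplus_{p\geq0}\Sym^pH,
\]
where $\Sym^pH\subset H^{\hotimes p}$ is the closed subspace of symmetric tensors and $\Sym^0H=\C\va$ with $\|\va\|=1$.

Suppose that $\cA=\Sym A^2(\bD)$ carries operations $\rho_\phi:\cA^{\hotimes n}\to\cA$ making it an algebra over $\CE$ or $\CEh$. The spaces $\Hf^k$ form a \emph{Hilbert space filtration} if the unary operations preserve them and every $\rho_\phi$ maps each $\Hf^{k_1}\hotimes\cdots\hotimes\Hf^{k_n}$ boundedly into some $\Hf^l$. The two further conditions of \cite{MLeft}, cited as Definition 1.32 in \cite{MBergman}, are:
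\begin{itemize}
\item[(U)] The group $\mathrm{PSU}(1,1)$ of automorphisms of $\bD$ acts on each $\Hf^k$ by a strongly continuous unitary representation.
\item[(D)] The dilations $\delta_r$ act on each $\Hf^k$ by a strongly continuous semigroup of self-adjoint contractions, which are Hilbert--Schmidt for $r<1$.
\end{itemize}
A subspace $I\subset\cA$ is a \emph{closed ideal} if each $I\cap\Hf^k$ is closed in $\Hf^k$, and $\rho_\phi(a_1\otimes\cdots\otimes a_n)\in I$ whenever $\phi\in\CE(n)$ and some $a_i$ lies in $I$.

\subsection{Bergman spaces and the Grunsky kernel}\label{sec_kernel}

For a multidisk $X$, let $A^2(X)$ and $A^2(X\times X)$ be the Hilbert spaces of square-integrable holomorphic functions. The functions $e_m(z)=\sqrt{m+1}\,z^m$ on the components of $X$ form an orthonormal basis of $A^2(X)$, and their products form one of $A^2(X\times X)$. Hence
\[
A^2(X\sqcup Y)=A^2(X)\oplus A^2(Y),\qquad A^2(X\times X)=A^2(X)\hotimes A^2(X).
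\]
Let $\langle-,-\rangle$ be the bounded \emph{bilinear} form for which these bases are orthonormal. On $A^2(\bD)$ it is $\langle f,g\rangle=\int_\bD f(\bar z)g(z)\,d\mu$. It identifies each of these spaces with its dual.

For an embedding $\phi:X\to Y$, define the pullback of functions of one and of two variables by
\[
(\phi^*f)(z)=\phi'(z)f(\phi(z)),\qquad
(\phi^*P)(z,w)=\phi'(z)\phi'(w)P(\phi(z),\phi(w)).
\]
By change of variables, both maps are contractions of Bergman spaces, and the second is the tensor square of the first. Let $\phi_*:A^2(X)\to A^2(Y)$ be the transpose of $\phi^*$ with respect to $\langle-,-\rangle$. It is a contraction, and
\begin{equation}\label{eq_transpose}
(\phi\psi)_*=\phi_*\psi_*,\qquad
\langle\phi^*P,v\otimes v\rangle=\langle P,\phi_*v\otimes\phi_*v\rangle .
\end{equation}

Set $B_X(z,w)=(z-w)^{-2}$ if $z$ and $w$ lie in the same component of $X$, and $B_X(z,w)=0$ otherwise. The \emph{Grunsky kernel} of $\phi$ is defined off the diagonal of $X\times X$ by
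\[
K_\phi=\phi^*B_Y-B_X .
\]
Since $(\phi\psi)^*=\psi^*\phi^*$ by the chain rule, we have
\begin{equation}\label{eq_cocycle}
K_{\phi\psi}=K_\psi+\psi^*K_\phi .
\end{equation}
The $(i,i)$ block of $K_\phi$ is $F_{\phi_i}$. For $i\neq j$, the $(i,j)$ block is $G_{\phi_i,\phi_j}$ if $\phi_i$ and $\phi_j$ take values in the same disk, and is zero otherwise.

\begin{lem}\label{lem_kernel}
The kernel $K_\phi$ extends holomorphically to $X\times X$. It is bounded if $\phi$ is a morphism of $\Disk$, and it is zero if $\phi:\bD\to\bD$ is a M\"obius map.
\end{lem}

\begin{proof}
A block $G_{\phi_i,\phi_j}$ is holomorphic because the two images are disjoint. For a morphism of $\Disk$, its numerator is bounded and its denominator is bounded away from zero.

For a diagonal block, put $R(z,w)=(\phi_i(z)-\phi_i(w))/(z-w)$. Differentiation gives $F_{\phi_i}=\pa_z(\pa_wR/R)$. The function $R$ is holomorphic and nowhere zero on $U\times U$ whenever $\phi_i$ is holomorphic and injective on $U$. Taking $U=\bD$ gives the first claim, and taking a neighborhood of $\overline{\bD}$ gives the second. For $\phi(z)=\frac{az+b}{cz+d}$ we have $R=\frac{ad-bc}{(cz+d)(cw+d)}$, so $\pa_wR/R$ does not depend on $z$.
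\end{proof}

\begin{dfn}
Let $\Diskh$ be the category of multidisks and embeddings $\phi:X\to Y$ with $K_\phi\in A^2(X\times X)$.
\end{dfn}

These embeddings are closed under composition by \eqref{eq_cocycle}. They are closed under disjoint union because $K_{\phi\sqcup\psi}$ is block diagonal, with blocks $K_\phi$ and $K_\psi$. Permutations of components have kernel zero. So $\Diskh$ is a symmetric monoidal category, and it contains $\Disk$ by Lemma~\ref{lem_kernel}. The description of the blocks shows that $\CEh(n)=\Hom_{\Diskh}(\sqcup_n\bD,\bD)$. In particular, $\CEh$ is an operad containing $\CE$.

\subsection{Coherent states and Gaussian maps}\label{sec_coherent}

Fix a formal variable $t$. For $v$ in a Hilbert space $H$, set
\[
\ep_p(v)=\frac{v^{\otimes p}}{\sqrt{p!}},\qquad
\ep(v)=\sum_{p\geq0}t^p\ep_p(v)\in(\Sym H)[[t]] .
\]
Linear maps act on such series coefficient by coefficient, so no convergence question arises. We have $(\ep_p(u),\ep_p(v))=(u,v)^p/p!$. By polarization and continuity:
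\begin{itemize}
\item[$(*)$] As $v$ runs over a dense subspace of $H$, the vectors $\ep_p(v)$ span a dense subspace of $\Sym^pH$. In particular, a morphism out of $\Sym H$ is determined by its values on the series $\ep(v)$.
\end{itemize}

\begin{lem}\label{lem_exp}
There is a unique isomorphism $\Sym(H\oplus H')\to\Sym H\hotimes\Sym H'$ sending $\ep(v\oplus v')$ to $\ep(v)\otimes\ep(v')$. It preserves degrees and is compatible with the associativity, unit and symmetry constraints.
\end{lem}

\begin{proof}
By the binomial theorem, the assignment
\[
\ep_p(v\oplus v')\longmapsto\sum_{i+j=p}\ep_i(v)\otimes\ep_j(v')
\]
preserves inner products. By $(*)$ it extends to an isometry on $\Sym^p(H\oplus H')$. Replacing $v$ by $\lambda v$ and comparing powers of $\lambda$ shows that the range contains each $\ep_i(v)\otimes\ep_j(v')$. So the range is all of $\bigoplus_{i+j=p}\Sym^iH\hotimes\Sym^jH'$. The compatibilities are evident on coherent states, and $(*)$ gives them, and uniqueness, in general.
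\end{proof}

\begin{lem}\label{lem_Gauss}
Let $T:H\to H'$ and $Q:H\hotimes H\to\C$ be bounded linear maps. There is a unique morphism $\Gamma(T,Q):\Sym H\to\Sym H'$ such that
\[
\Gamma(T,Q)\,\ep(v)=\exp\Bigl(\tfrac{t^2}{2}Q(v\otimes v)\Bigr)\,\ep(Tv)\qquad(v\in H).
\]
It does not raise degrees, and $\Gamma(T,0)=\bigoplus_pT^{\otimes p}$.
\end{lem}

\begin{proof}
On $\Sym^pH$ take the finite sum of bounded maps
\[
\sum_{2j+l=p}\frac{1}{2^jj!}\sqrt{\frac{p!}{l!}}\;Q^{\otimes j}\otimes T^{\otimes l}.
\]
It sends $\ep_p(v)$ to $\sum_{2j+l=p}\frac{1}{j!}\bigl(\frac12Q(v\otimes v)\bigr)^j\ep_l(Tv)$, which is the required coefficient of $t^p$. By $(*)$, its values are symmetric tensors and it is unique.
\end{proof}

\section{Conformally flat 2-disk algebra from coherent states}\label{sec_algebra}

We define the operations in Section~\ref{sec_construction}, check (U) and (D) in Section~\ref{sec_UD}, and pass to surfaces in Section~\ref{sec_Kan}.

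\subsection{Construction of the operations}\label{sec_construction}

For a multidisk $X$ set $\cA(X)=\Sym A^2(X)$, so that $\cA(\bD)=\cA$ and $\cA(\emptyset)=\C$. For a morphism $\phi:X\to Y$ of $\Diskh$, the functional $\langle K_\phi,-\rangle$ on $A^2(X)\hotimes A^2(X)$ is bounded. Lemma~\ref{lem_Gauss} therefore gives a morphism $\cA(\phi):\cA(X)\to\cA(Y)$ with
\begin{equation}\label{eq_def}
\cA(\phi)\,\ep(v)=\exp\Bigl(\tfrac{t^2}{2}\langle K_\phi,v\otimes v\rangle\Bigr)\,\ep(\phi_*v).
\end{equation}

\begin{thm}\label{thm_functor}
Formula \eqref{eq_def} defines a symmetric monoidal functor $\Diskh\to\Ind\Hilb$. Consequently $\cA$ is a $\CEh$-algebra with Hilbert space filtration $(\Hf^k)_{k\geq0}$, and restriction gives a symmetric monoidal functor $\Disk\to\Ind\Hilb$.
\end{thm}

\begin{proof}
By $(*)$, all identities may be tested on coherent states. Identity maps act as identities. By \eqref{eq_transpose} and \eqref{eq_cocycle},
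\[
\cA(\phi)\cA(\psi)\,\ep(v)
=\exp\Bigl(\tfrac{t^2}{2}\langle K_\psi+\psi^*K_\phi,v\otimes v\rangle\Bigr)\,\ep(\phi_*\psi_*v)
=\cA(\phi\psi)\,\ep(v).
\]

Lemma~\ref{lem_exp} provides the isomorphisms $\cA(X\sqcup Y)\cong\cA(X)\hotimes\cA(Y)$ and their coherence. They are natural: $(\phi\sqcup\psi)_*=\phi_*\oplus\psi_*$ and $K_{\phi\sqcup\psi}$ is block diagonal, so $\cA(\phi\sqcup\psi)\ep(v\oplus v')$ corresponds to $\cA(\phi)\ep(v)\otimes\cA(\psi)\ep(v')$. The interchange $X\sqcup Y\to Y\sqcup X$ has kernel zero, so it sends $\ep(v\oplus v')$ to $\ep(v'\oplus v)$. Thus the functor is symmetric monoidal.

Since $\CEh$ is the endomorphism operad of $\bD$ in $\Diskh$, the maps
\[
\rho_\phi:\cA^{\hotimes n}\cong\cA(\sqcup_n\bD)\xrightarrow{\ \cA(\phi)\ }\cA\qquad(\phi\in\CEh(n))
\]
form a $\CEh$-algebra. They do not raise degrees, so they map $\Hf^{k_1}\hotimes\cdots\hotimes\Hf^{k_n}$ boundedly into $\Hf^{k_1+\dots+k_n}$.
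\end{proof}

Written in blocks, \eqref{eq_def} reads
\begin{equation}\label{eq_blocks}
\begin{split}
&\rho_\phi\bigl(\ep(v_1)\otimes\cdots\otimes\ep(v_n)\bigr)\\
&\quad=\exp\Bigl(\tfrac{t^2}{2}\sum_i\langle F_{\phi_i},v_i\otimes v_i\rangle+t^2\sum_{i<j}\langle G_{\phi_i,\phi_j},v_i\otimes v_j\rangle\Bigr)\,
\ep\Bigl(\sum_i\phi_{i*}v_i\Bigr).
\end{split}
\end{equation}

\begin{rem}\label{rem_compare}
\upshape
This is the algebra of \cite[Section 2.3]{MBergman}. The operations there are composed of exponentials of contractions $\hat C_{\phi_i,\phi_j}$ and $\pa_{\phi_i}$, followed by the pushforwards $\phi_{i*}$ and by symmetrization. Let $\mathcal N$ act on $\Sym^p$ by $\sqrt{p!}$, and put $\eta(v)=\mathcal N^{-1}\ep(v)=\sum_pt^pv^{\otimes p}/p!$. The contraction $\hat C_{\phi_i,\phi_j}$ multiplies $\eta(u)\otimes\eta(v)$ by $t^2\langle G_{\phi_i,\phi_j},u\otimes v\rangle$. The contraction $\pa_{\phi_i}$ multiplies $\eta(v)$ by $\frac{t^2}{2}\langle F_{\phi_i},v\otimes v\rangle$. Symmetrization sends $\bigotimes_i\eta(v_i)$ to $\eta(\sum_iv_i)$. Hence those operations satisfy \eqref{eq_blocks} with $\eta$ in place of $\ep$.

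By $(*)$, our $\rho_\phi$ are their conjugates by $\mathcal N$, which are the normalized operations $\rho^{\mathcal N}_\phi$ of \cite{MBergman}. The map $\mathcal N$ is a bounded automorphism of each $\Hf^k$ and commutes with the action of M\"obius maps. So Theorem~\ref{thm_main} holds in both normalizations.
\end{rem}

\subsection{M\"obius transformations and dilations}\label{sec_UD}

\begin{prop}\label{prop_UD}
The algebra $\cA$ satisfies {\rm (U)} and {\rm (D)}, with Hilbert--Schmidt norms bounded independently of $k$. Moreover, for $a\in\Hf^k$,
\begin{equation}\label{eq_vacuum}
\lim_{r\to0}\rho_{\delta_r}a=(\va,a)\va\qquad\text{in }\Hf^k .
\end{equation}
\end{prop}

\begin{proof}
For a M\"obius map $\phi$, Lemmas~\ref{lem_kernel} and~\ref{lem_Gauss} give $\rho_\phi=\bigoplus_p\phi_*^{\otimes p}$.

If $\phi\in\mathrm{PSU}(1,1)$, then $\phi_*$ and its inverse are contractions, so $\phi_*$ is unitary. Its matrix entries $\langle e_m,\phi^*e_l\rangle$ are fixed multiples of Taylor coefficients of $\phi'(z)\phi(z)^l$, and so depend continuously on $\phi$. For unitary operators this implies strong continuity, which passes to tensor powers. This proves (U).

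Next, $\delta_{r*}e_m=r^{m+1}e_m$. The symmetrizations of $e_{m_1}\otimes\cdots\otimes e_{m_p}$, with $m_1\geq\dots\geq m_p$ and $p\leq k$, form an orthogonal basis of $\Hf^k$. The operator $\rho_{\delta_r}$ is diagonal in this basis, with eigenvalues $r^{(m_1+1)+\dots+(m_p+1)}$. Hence these operators are self-adjoint contractions and depend strongly continuously on $r$. For $r<1$ the sum of the squared eigenvalues is at most $\prod_{m\geq1}(1-r^{2m})^{-1}<\infty$. This proves (D). Finally, $\va$ is fixed and all other eigenvalues are at most $r$, which gives \eqref{eq_vacuum}.
\end{proof}

\subsection{Left Kan extension}\label{sec_Kan}

We use the following general fact \cite[Proposition 6.1.18]{KS}, \cite[Corollary 4.8.1.14]{Lurie}. Let $\mathcal C$ be an essentially small symmetric monoidal category that has finite colimits, and whose tensor product preserves them in each variable. Then $\Ind\mathcal C$ has all small colimits, and its tensor product preserves them in each variable.

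This applies to $\Hilb$. That category is additive, and $T:H\to H'$ has cokernel $H'/\overline{TH}$. The functor $-\hotimes L$ preserves direct sums. It preserves cokernels because the range of $T\otimes\mathrm{id}_L$ has closure $\overline{TH}\hotimes L$. In particular the left Kan extension exists, and is given by
\[
\Lan_\cA(M)=\colim_{(X\to M)\in\Disk/M}\cA(X).
\]

\begin{thm}\label{thm_Kan}
The functor $\Lan_\cA:\Mfld\to\Ind\Hilb$ is symmetric monoidal.
\end{thm}

\begin{proof}
A closed disk is connected. So a morphism $X\to M\sqcup N$ sorts the components of $X$ into those over $M$ and those over $N$, and every morphism over $M\sqcup N$ respects this sorting. Hence disjoint union is an equivalence
\[
(\Disk/M)\times(\Disk/N)\longrightarrow\Disk/(M\sqcup N).
\]
Together with the fact above and Theorem~\ref{thm_functor}, this gives
\begin{align*}
\Lan_\cA(M)\hotimes\Lan_\cA(N)
&\cong\colim_{X\to M,\;Y\to N}\cA(X)\hotimes\cA(Y)\\
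&\cong\colim_{X\to M,\;Y\to N}\cA(X\sqcup Y)\cong\Lan_\cA(M\sqcup N).
\end{align*}
Also $\Lan_\cA(\emptyset)=\cA(\emptyset)=\C$. Naturality and the associativity, unit and symmetry axioms are equalities of maps out of colimits. They can be tested on the terms $\cA(X)$, $\cA(X)\hotimes\cA(Y)$ and $\cA(X)\hotimes\cA(Y)\hotimes\cA(Z)$, where they hold by Theorem~\ref{thm_functor}.
\end{proof}

\section{Two-point function and closed ideals}\label{sec_simple}

In this section we compute one binary operation and deduce that $\cA$ is simple. Set
\[
g_\pm(z)=\pm\frac{2+z}{4(2-z)} .
\]
These M\"obius maps send $\overline{\bD}$ onto the closed disks with diameters $\pm[\frac1{12},\frac34]$. Hence $g=(g_+,g_-)\in\CE(2)$. From
\[
g_\pm'(z)=\pm\frac{1}{(2-z)^2},\qquad g_+(z)-g_-(w)=\frac{4-zw}{2(2-z)(2-w)}
\]
we obtain
\[
G_{g_+,g_-}(z,w)=-\frac{4}{(4-zw)^2}=-\sum_{m\geq0}4^{-m-1}e_m(z)e_m(w).
\]
Let $C$ be the bounded antilinear operator on $A^2(\bD)$ with $Ce_m=-4^{-m-1}e_m$. Then $\langle G_{g_+,g_-},u\otimes v\rangle=(Cu,v)$. Since $F_{g_\pm}=0$, formula \eqref{eq_blocks} becomes
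\begin{equation}\label{eq_binary}
\rho_g(\ep(u)\otimes\ep(v))=e^{t^2(Cu,v)}\,\ep(g_{+*}u+g_{-*}v).
\end{equation}

\begin{thm}\label{thm_simple}
Every nonzero closed ideal $I$ of the $\CE$-algebra $\cA$ equals $\cA$.
\end{thm}

\begin{proof}
Take the $\va$-component of \eqref{eq_binary}, and compare the terms of degree $p$ in $u$ and degree $q$ in $v$. This gives
\[
\bigl(\va,\rho_g(\ep_p(u)\otimes\ep_q(v))\bigr)=\delta_{p,q}\frac{(Cu,v)^p}{p!}=(\ep_p(Cu),\ep_q(v)).
\]
By $(*)$ and boundedness, it follows that
\[
\bigl(\va,\rho_g(\ep_p(u)\otimes a)\bigr)=(\ep_p(Cu),a)\qquad\text{for all }a\in\cA .
\]
Let $0\neq a\in I$. The range of $C$ contains all polynomials, so by $(*)$ the right-hand side is nonzero for some $p$ and $u$. Thus $b=\rho_g(\ep_p(u)\otimes a)$ is an element of some $I\cap\Hf^k$ with $(\va,b)\neq0$. All the vectors $\rho_{\delta_r}b$ lie in the closed subspace $I\cap\Hf^k$, so \eqref{eq_vacuum} gives $\va\in I$.

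Now put $v=0$ in \eqref{eq_binary}. For all $p$ and $u$ we get
\[
\ep_p(g_{+*}u)=\rho_g(\ep_p(u)\otimes\va)\in I .
\]
The pullback $g_+^*$ is injective by the identity theorem, so its transpose $g_{+*}$ has dense range. By $(*)$ and the closedness of $I\cap\Hf^p$, the ideal $I$ contains $\Sym^pA^2(\bD)$ for every $p$. Hence $I=\cA$.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\begin{thebibliography}{Mo3}

\bibitem[AF]{AF}
D.~Ayala and J.~Francis, Factorization homology of topological manifolds, J. Topol., {\bf 8}, 2015, 1045--1084.

\bibitem[BS]{BS}
S.~Bergman and M.~Schiffer, Kernel functions and conformal mapping, Compositio Math., {\bf 8}, 1951, 205--249.

\bibitem[CG]{CG}
K.~Costello and O.~Gwilliam, Factorization Algebras in Quantum Field Theory, Volume 1, Cambridge University Press, 2016.

\bibitem[Gu]{Gu}
A.~Guichardet, Symmetric Hilbert Spaces and Related Topics, Lecture Notes in Math., {\bf 261}, Springer, 1972.

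\bibitem[HT]{HT}
A.G.~Henriques and J.E.~Tener, A genus zero functorial CFT associated to the vacuum sector of a conformal net, arXiv:2608.24437.

\bibitem[KS]{KS}
M.~Kashiwara and P.~Schapira, Categories and Sheaves, Grundlehren Math. Wiss., {\bf 332}, Springer, 2006.

\bibitem[Lu]{Lurie}
J.~Lurie, Higher Algebra, version of September 2017.

\bibitem[Mo1]{MLeft}
Y.~Moriwaki, Conformally flat factorization homology in Ind-Hilbert spaces and conformal field theory, arXiv:2602.08729.

\bibitem[Mo2]{Mfactorization}
Y.~Moriwaki, Prefactorization algebras for the conformal Laplacian: Central charge and Hilbert Fock space, arXiv:2602.17549.

\bibitem[Mo3]{MBergman}
Y.~Moriwaki, Bergman space, Conformally flat 2-disk operads and affine Heisenberg vertex algebra, arXiv:2603.06491.

\bibitem[Ne]{Ne}
Yu.A.~Neretin, Categories of Symmetries and Infinite-Dimensional Groups, Oxford University Press, 1996.

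\bibitem[RSS]{RSS}
D.~Radnell, E.~Schippers and W.~Staubach, A model of the Teichm\"uller space of genus-zero bordered surfaces by period maps, arXiv:1710.06960.

\bibitem[Se]{Segal}
G.~Segal, The definition of conformal field theory, in Topology, Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser., {\bf 308}, Cambridge University Press, 2004, 421--577.

\bibitem[TT]{TT}
L.A.~Takhtajan and L.-P.~Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc., {\bf 183}, (861), 2006.

\end{thebibliography}

\end{document}
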